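\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\Proof}{\texttt{Proof}. }
\newcommand{\Remark}{\texttt{Remark}. }
\newcommand{\Remarks}{\texttt{Remarks}. }
\newcommand{\End}{~\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\PD}{\mathcal{PD}}
\newcommand{\RD}{\mathcal{RD}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\RAROC}{\mathrm{RAROC}}
\newcommand{\INGD}{I_{\mathrm{NGD}}}

\begin{document}

\begin{center}\bf
PRICING WITH COHERENT RISK BY LEAST SQUARES
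\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cherny's fundamental theorem of asset pricing says that a market has no
trade of negative coherent risk exactly when one of the measures defining
the risk is risk-neutral. We give a short proof of this theorem in its full
generality, with no appeal to a separation, minimax, or fixed point theorem.
If none of the measures is risk-neutral, we pick the one that misprices a
suitable finite family of trades least, in the sense of least squares. Its
pricing errors are then the weights of a portfolio with negative risk.

The fair price interval and the RAROC form of the theorem follow. We also
derive Cherny's theorem on vanishing transaction costs, without the Snell
envelopes and the martingale sandwich lemma on which its original proof
rests.

\bigskip
\textbf{Key words and phrases:}
Coherent risk measures, fundamental theorem of asset pricing, least squares,
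No Good Deals, RAROC, risk-neutral measures, transaction costs.
\end{abstract}

\section{Introduction}

\textbf{1. Overview.}
No Good Deals (NGD) pricing, which goes back to Cochrane and
Sa\'a-Requejo~\cite{CS00} and Bernardo and Ledoit~\cite{BL00}, rules out
every price at which some trade would be too attractive. One way to make this
precise is to fix a coherent risk measure~\cite{ADEH99} and to call a trade
a good deal when its risk is negative. This was done by Carr, Geman, and
Madan~\cite{CGM01} for a finite state space and by Jaschke and
K\"uchler~\cite{JK01} for abstract linear spaces. Later fundamental theorems
for good deals, with different hypotheses and conclusions, are due to Arai
and Fukasawa~\cite{AF14} and Arduca and Munari~\cite{AM20}, among others.

Cherny~\cite{C06} treated an arbitrary probability space, a convex set~$A$
of possibly nonintegrable trading outcomes, and a risk measure given by a
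weakly compact convex set~$\DDD$ of probability measures. His main result
\cite[Th.~3.4]{C06} states that, under a consistency assumption, $A$ contains
no good deal exactly when $\DDD$ contains a risk-neutral measure.

We know of two short ways to obtain this result. The proof in~\cite{C06}
maps $\DDD$ into $\R^M$ by means of $M$ trades, applies the strict separation
theorem to the image and the negative orthant, determines the signs of the
separating vector, and finishes with the finite intersection property.
Alternatively, one can quote a minimax theorem such as Fan's~\cite{F53}.
This only moves the difficulty, since the result is itself a minimax theorem
(see Remark~(iii) in Subsection~\ref{UP}). The elementary proofs of general
minimax theorems take several steps. Komiya~\cite{K88} uses a connectedness
lemma for two functions, an induction, and compactness. The proof of
Nikaid\^o~\cite{N59}, as simplified by Calder~\cite{Ca25}, integrates over a
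product of two compact sets and needs a second integration and a skew-symmetry
argument. Calder's version is finite-dimensional, whereas $A$ need be neither
compact nor finite-dimensional.

\bigskip
\textbf{2. Goal of the paper.}
We prove Cherny's theorem (Theorem~\ref{FTAP}) from one observation:
\begin{center}\bfseries\itshape
the pricing errors of the best fitting measure form a good deal.
\end{center}
The proof takes a finite subcover, minimizes a continuous function on~$\DDD$,
and computes one derivative. It quotes nothing from convex analysis.
There is no image set to construct and no hyperplane to find, and the
portfolio weights are given by a formula that makes them nonnegative. The
complete argument is shorter than the one in~\cite{C06}, even if the
separation theorem used there is taken for granted.

The ingredients are classical, and we claim only their use for this theorem.
The sum of squared positive parts was used for matrix games by Brown and
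von Neumann~\cite{BN50}. Minimizing it and reading off the first-order
condition is the method of~\cite{N59} and~\cite{Ca25}, which are the closest
predecessors of our proof. For least squares proofs of theorems of the
alternative, see Contesse, Hiriart-Urruty, and Penot~\cite{CHP17}. The same
nearest point idea underlies the textbook proof of the separation theorem,
and our finite subcover is the contrapositive of Cherny's finite intersection
step. In arbitrage theory, minimization was substituted for separation by
Rogers~\cite{R94}; see also~\cite{Co26}. There one optimizes over portfolios
and obtains a measure, while here the roles are reversed.

We also shorten the route to the principal application in~\cite{C06}: NGD
price intervals converge to the frictionless one as proportional transaction
costs vanish \cite[Th.~3.17]{C06}. The original proof needs the dual
description of prices in the market with costs. That description
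rests on \cite[Lem.~3.16]{C06}, which uses Snell envelopes and a lemma of
Jouini and Kallal~\cite{JK95}. We apply the fundamental theorem only to the
frictionless market and note that the good deal it provides survives small
costs (Theorem~\ref{TC2}).

\bigskip
\textbf{3. Structure of the paper.}
Section~\ref{M} fixes the notation and records a continuity property of
expectations. Subsection~\ref{UP} contains the proof of the main theorem and
the fair price interval. The remaining subsections are applications:
Subsection~\ref{RP} treats RAROC, and Subsection~\ref{TC} treats transaction
costs. The definitions and the theorems are those of~\cite{C06}, but no
result of that paper is used in the proofs.

\section{Coherent Risk Measures}
\label{M}

\subsection{Basic Definitions}

Fix a probability space $(\Omega,\F,\PP)$, and write $L^0$ for the space of
real random variables. The probability measures $\QQ\ll\PP$ form a
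set~$\PPP$, which we embed in $L^1$ through densities and equip with the weak
topology $\sigma(L^1,L^\infty)$. For $X\in L^0$ we put
$\EE_\QQ X=\EE_\QQ X^+-\EE_\QQ X^-$, reading $\infty-\infty$ as $-\infty$.
This expectation is monotone in~$X$, and it is additive whenever one of the
two summands is $\QQ$-integrable.

Throughout, $\DDD$ is a nonempty, convex, weakly compact subset of~$\PPP$.

\begin{Definition}\rm
The \textit{coherent utility function} given by $\DDD$ is
$$
u(X)=\inf_{\QQ\in\DDD}\EE_\QQ X,\quad X\in L^0,
$$
and $-u(X)$ is called the \textit{risk} of~$X$.
\end{Definition}

\Remark
In~\cite{C06}, $\DDD$ is the \textit{determining set} of~$u$, i.e. the
largest set that represents~$u$. That set is convex and is assumed there to
be weakly compact. We do not need its maximality.

\subsection{The Space $L_s^1$}

The \textit{strong $L^1$-space} of $\DDD$ is
$$
L_s^1(\DDD)=\Bigl\{X\in L^0:
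\sup_{\QQ\in\DDD}\EE_\QQ|X|I(|X|>n)\to0\text{ as }n\to\infty\Bigr\}.
$$
It is a linear space that contains the constants and is stable under
multiplication by bounded random variables.

\begin{Lemma}
\label{CONT}
For $X\in L_s^1(\DDD)$, the function $\QQ\mapsto\EE_\QQ X$ is finite, affine,
and continuous on~$\DDD$.
\end{Lemma}

\Proof
It is the uniform limit of the functions $\QQ\mapsto\EE_\QQ XI(|X|\le n)$,
which have these properties by the definition of the weak topology.\End

\section{Good Deals Pricing}
\label{P}

\subsection{Utility-Based Good Deals Pricing}
\label{UP}

A market is described by a set $A\subseteq L^0$. Its elements are the
discounted profits and losses (P\&Ls) of the available trades.

\begin{Definition}\rm
A \textit{good deal} is a P\&L $X$ with $u(X)>0$. The \textit{NGD condition}
holds if $A$ contains no good deal. The \textit{risk-neutral measures} are
the elements of
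$$
\RRR(A)=\{\QQ\in\PPP:\EE_\QQ X\le0\text{ for all }X\in A\}.
$$
The set $A$ is \textit{$\DDD$-consistent} if
$\DDD\cap\RRR(A)=\DDD\cap\RRR(A')$ for some $A'\subseteq A\cap L_s^1(\DDD)$.
\end{Definition}

In particular, every subset of $L_s^1(\DDD)$ is $\DDD$-consistent.

\begin{Theorem}[Fundamental Theorem of Asset Pricing]
\label{FTAP}
For a convex $\DDD$-consistent set $A\subseteq L^0$, the NGD condition is
equivalent to $\DDD\cap\RRR(A)\ne\emptyset$.
\end{Theorem}

\Proof
If $\QQ\in\DDD\cap\RRR(A)$, then $u(X)\le\EE_\QQ X\le0$ for all $X\in A$.

Suppose that $\DDD\cap\RRR(A)=\emptyset$. By consistency, the open sets
$\{\QQ\in\DDD:\EE_\QQ X>0\}$, $X\in A'$, cover~$\DDD$. Let $X_1,\dots,X_M$
give a finite subcover. Then the continuous function
$$
\Phi(\QQ)=\sum_{m=1}^M\bigl((\EE_\QQ X_m)^+\bigr)^2
$$
is strictly positive on~$\DDD$. Let $\QQ_0$ minimize it over~$\DDD$, and put
$h_m=(\EE_{\QQ_0}X_m)^+$. As $\DDD$ is convex and $(x^+)^2$ has
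derivative~$2x^+$, every $\QQ\in\DDD$ satisfies
\begin{align*}
0&\le\frac12\,\frac{d}{d\eps}\Big|_{\eps=0+}
\Phi\bigl(\QQ_0+\eps(\QQ-\QQ_0)\bigr)\\
&=\sum_m h_m(\EE_\QQ X_m-\EE_{\QQ_0}X_m)
=\EE_\QQ\sum_m h_mX_m-\Phi(\QQ_0).
\end{align*}
Thus $u\bigl(\sum_m h_mX_m\bigr)\ge\Phi(\QQ_0)>0$, and the convex combination
$\sum_m h_mX_m\big/\sum_m h_m\in A$ is a good deal.\End

\Remarks
\texttt{(i)} The portfolio $h$ has utility exactly $\Phi(\QQ_0)=|h|^2$, and
no long portfolio of $X_1,\dots,X_M$ with the same Euclidean norm does
better. Indeed, evaluating at~$\QQ_0$ gives
$u\bigl(\sum_m g_mX_m\bigr)\le\sum_m g_mh_m\le|g|\,|h|$ for $g\in\R_+^M$.

\texttt{(ii)} Only the losses have to be strongly integrable: the theorem
remains true if the elements of $A'\subseteq A$ merely satisfy
$X^-\in L_s^1(\DDD)$. In that case $X\wedge n\in L_s^1(\DDD)$, and the sets
$\{\QQ\in\DDD:\EE_\QQ(X\wedge n)>0\}$ cover $\DDD$ by monotone convergence.
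The proof yields a convex combination of the variables $X_m\wedge n_m$ with
positive utility, and the same combination of the $X_m$ dominates it.

\texttt{(iii)} The theorem contains von Neumann's minimax theorem. Let
$\Omega$ be the set of columns of a payoff matrix, $\PP$ be uniform, and
$\DDD=\PPP$. Subtract the maximin value~$v$ from every entry, and let $A$ be
the convex hull of the resulting rows. Then NGD holds, and a risk-neutral
measure is a mixed strategy that holds the row player to~$v$.

\medskip
We turn to the pricing of a claim with discounted payoff $F\in L^0$.

\begin{Definition}\rm
\label{PRICE}
The set $\INGD(F)$ of \textit{NGD prices} consists of those $x\in\R$ for
which $A+\{h(F-x):h\in\R\}$ contains no good deal.
\end{Definition}

For any $A$, this set is an interval, since a good deal stays good when $x$
moves in the trader's favor. Also for any~$A$,
\begin{equation}
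\label{easy}
\{\EE_\QQ F:\QQ\in\DDD\cap\RRR(A)\}\subseteq\INGD(F),
\quad F\in L_s^1(\DDD),
\end{equation}
because $u(X+h(F-\EE_\QQ F))\le\EE_\QQ X\le0$ for such $\QQ$ and all $X\in A$.

\begin{Corollary}[Fair price interval]
\label{FAIR}
Let $A$ be convex and $\DDD$-consistent, with
$A\cap L_s^1(\DDD)\ne\emptyset$. Then~\eqref{easy} is an equality.
\end{Corollary}

\Proof
Let $x\in\INGD(F)$ and $B=A\cap L_s^1(\DDD)$. Apply Theorem~\ref{FTAP} to the
convex subset $B+\{h(F-x):h\in\R\}$ of $L_s^1(\DDD)$. We get $\QQ\in\DDD$
with $\EE_\QQ X+h(\EE_\QQ F-x)\le0$ for all $X\in B$ and $h\in\R$. Hence
$\EE_\QQ F=x$ and $\QQ\in\RRR(B)\subseteq\RRR(A')$. By consistency,
$\QQ\in\RRR(A)$.\End

\Remark
The condition $A\cap L_s^1(\DDD)\ne\emptyset$ holds as soon as $0\in A$.
Some such condition is tacit in \cite[Cor.~3.6]{C06}: for $A=\emptyset$,
every real number is an NGD price.

\subsection{RAROC-Based Good Deals Pricing}
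\label{RP}

Fix $R\ge0$ and nonempty convex sets $\PD\subseteq\RD\subseteq\PPP$, where
$\RD$ is weakly compact and $\PD$ is $L^1$-closed. Closed convex sets are
weakly closed, so $\PD$ is weakly compact as well. In this subsection we take
$$
\DDD=\frac1{1+R}\,\PD+\frac R{1+R}\,\RD,
$$
which is a convex weakly compact subset of~$\RD$. Write
$p(X)=\inf_{\QQ\in\PD}\EE_\QQ X$ and $r(X)=\inf_{\QQ\in\RD}\EE_\QQ X$, so that
$r\le p$.

\begin{Definition}\rm
The \textit{Risk-Adjusted Return on Capital} $\RAROC(X)$ equals $+\infty$ if
$p(X)>0$ and $r(X)\ge0$. Otherwise it equals $p(X)/(-r(X))$, where $0/0$ and
$\pm\infty/\infty$ are read as~$0$. The \textit{RAROC-based NGD condition}
requires that $\RAROC\le R$ on~$A$.
\end{Definition}

Checking the cases $r(X)\ge0$, $-\infty<r(X)<0$, and $r(X)=-\infty$, we find
(with $0\cdot\infty=0$) that
\begin{equation}
\label{raroc}
\RAROC(X)>R\iff r(X)>-\infty\ \text{ and }\ p(X)+Rr(X)>0.
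\end{equation}

\begin{Theorem}
\label{RP1}
For a convex $\RD$-consistent set~$A$, the RAROC-based NGD condition is
equivalent to $\DDD\cap\RRR(A)\ne\emptyset$.
\end{Theorem}

\Proof
Let $\QQ=(\QQ_1+R\QQ_2)/(1+R)$ be risk-neutral, with $\QQ_1\in\PD$ and
$\QQ_2\in\RD$. If $X\in A$ and $r(X)>-\infty$, then $X^-$ is integrable under
$\QQ_1$ and~$\QQ_2$, whence $p(X)+Rr(X)\le(1+R)\EE_\QQ X\le0$.
By~\eqref{raroc}, $\RAROC\le R$ on~$A$.

Now let $\DDD\cap\RRR(A)=\emptyset$. The set $B=A\cap L_s^1(\RD)$ is a convex
subset of $L_s^1(\DDD)$, and $\DDD\cap\RRR(B)=\emptyset$ by
$\RD$-consistency. Theorem~\ref{FTAP} gives $X\in B$ with
$p(X)+Rr(X)=(1+R)u(X)>0$. Since $r(X)$ is finite, $\RAROC(X)>R$.\End

\Remark
The first half of this proof works for any set~$A$. Hence~\eqref{easy} and
Corollary~\ref{FAIR} hold for RAROC-based prices, by the same arguments with
$L_s^1(\RD)$, $\RD$-consistency, and Theorem~\ref{RP1} in place of
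$L_s^1(\DDD)$, $\DDD$-consistency, and Theorem~\ref{FTAP}.

\subsection{Dynamic Model with Transaction Costs}
\label{TC}

We return to a general~$\DDD$. Consider a filtration $(\F_t)_{t\in[0,T]}$ and
an arbitrary family $(S^i)_{i\in I}$ of positive adapted c\`adl\`ag processes
with $S_t^i\in L_s^1(\DDD)$ for all $t$ and~$i$. Given $\la\in[0,1)^I$, the
$i$-th asset is bought at $S^i$ and sold at $(1-\la^i)S^i$.

A \textit{strategy} $H$ consists of stopping times
$\tau_0\le\dots\le\tau_N\le T$ and $\F_{\tau_n}$-measurable
purchases~$H_n^i$. These vanish for $i$ outside a finite set and satisfy
$\sum_nH_n^i=0$ for each~$i$. The P\&L of $H$ is
\begin{equation}
\label{pl}
X_\la(H)=-\sum_{n,i}H_n^iS_{\tau_n}^i
-\sum_{n,i}\la^i(H_n^i)^-S_{\tau_n}^i.
\end{equation}
Let $A_\la$ be the set of all such P\&Ls, and let $I_\la(F)$ be the
corresponding interval of NGD prices. Call $H$ \textit{elementary} if the
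times $\tau_n$ are deterministic and the $H_n^i$ are bounded. Then
$$
B=\{X_0(H):H\text{ is elementary}\}
$$
is a linear subspace of $L_s^1(\DDD)$. The next lemma is a standard fact
about martingale transforms (compare~\cite{JS98} and
\cite[Lem.~3.14]{C06}); we prove it for completeness.

\begin{Lemma}
\label{TC1}
For every $\la$, we have $\DDD\cap\RRR(B)\subseteq\RRR(A_\la)$.
\end{Lemma}

\Proof
Let $\QQ\in\DDD\cap\RRR(B)$. As $B$ contains $\pm I(C)(S_t^i-S_s^i)$ for
$s\le t$ and $C\in\F_s$, each $S^i$ is a $\QQ$-martingale. For any
strategy~$H$, summation by parts gives $X_\la(H)\le X_0(H)=M_N$, where
$$
M_k=\sum_{n=1}^k\sum_iK_n^i(S_{\tau_n}^i-S_{\tau_{n-1}}^i),\qquad
K_n^i=H_0^i+\dots+H_{n-1}^i.
$$
Suppose that $\EE_\QQ M_k^-<\infty$ for some $k\ge1$. By optional sampling,
$\EE_\QQ(M_k\mid\F_{\tau_{k-1}})=M_{k-1}$ on each of the
$\F_{\tau_{k-1}}$-measurable sets $\{|M_{k-1}|+\sum_i|K_k^i|\le j\}$,
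$j=1,2,\dots$, and hence $\QQ$-a.s. It follows that
$\EE_\QQ M_{k-1}^-\le\EE_\QQ M_k^-<\infty$ and
$\EE_\QQ M_{k-1}=\EE_\QQ M_k$. So if $\EE_\QQ M_N^-<\infty$, backward
induction gives $\EE_\QQ M_N=M_0=0$. Otherwise $\EE_\QQ M_N=-\infty$.\End

\begin{Theorem}
\label{TC2}
Let $F\in L_s^1(\DDD)$, and let $\la_k^i\to0$ as $k\to\infty$ for each~$i$.
If $I_0(F)$ is nonempty, then its endpoints are the limits of the
corresponding endpoints of $I_{\la_k}(F)$. If it is empty, then so is
$I_{\la_k}(F)$ for all large~$k$.
\end{Theorem}

\Proof
By Lemma~\ref{CONT}, $J=\{\EE_\QQ F:\QQ\in\DDD\cap\RRR(B)\}$ is a compact
interval, possibly empty. By Lemma~\ref{TC1} and~\eqref{easy},
$J\subseteq I_\la(F)$ for every~$\la$.

Take any $x$ with $J\subseteq(-\infty,x)$. No $\QQ\in\DDD$ is risk-neutral
for the convex set $B+x-F\subseteq L_s^1(\DDD)$. Indeed, as $B$ is linear,
$\EE_\QQ$ would vanish on~$B$, and we would get $x\le\EE_\QQ F\in J$.
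Theorem~\ref{FTAP} therefore provides an elementary strategy $H$ with
$$
\delta:=u(X_0(H)+x-F)>0.
$$
The numbers $c^i=\sup_{\QQ\in\DDD}\EE_\QQ\sum_n(H_n^i)^-S_{\tau_n}^i$ are
finite, and only finitely many of them are nonzero. By~\eqref{pl},
$$
u(X_\la(H)+y-F)\ge\delta-\sum_ic^i\la^i\quad\text{for all }y\ge x.
$$
Hence $I_\la(F)\subseteq(-\infty,x)$ for $\la=0$ and for $\la=\la_k$ with
$k$ large. Passing from $F$ to~$-F$, we get the same statement for every
half-line $(x,\infty)$ that contains~$J$. If $J\ne\emptyset$, this proves
that $I_0(F)=J$ and that the endpoints converge. If $J=\emptyset$, we take
$x=0$ on both sides and see that $I_0(F)$ and, for large~$k$, $I_{\la_k}(F)$
are empty.\End

\Remark
The proof also applies to RAROC-based prices, provided that $F$ and the
$S_t^i$ lie in $L_s^1(\RD)$. With $\DDD$ as in Subsection~\ref{RP}, the good
deals constructed above then lie in $L_s^1(\RD)$, so their RAROC exceeds $R$
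by~\eqref{raroc}.

\end{document}
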